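\documentclass[aps,pra,twocolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\od}{\mathit{od}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Calibration-free optical spectroscopy of Bose-Einstein condensates at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that the temperature and atom numbers of a partially condensed gas follow from its optical spectrum without calibration against time-of-flight imaging. A combination of bright-field and dark-field signals yields the extinction, in which the unknown collection aperture cancels. In the thin-lens model we invert the extinction spectrum exactly and prove that it fixes the temperature, the chemical potential and the effective absorption cross section. If the thermal cloud is optically thick, the line center has a logarithmic shape whose amplitude is the temperature times a known constant. We bound the deviation from this law for an arbitrary opaque core, and obtain $0.7\%$ for a typical $^{87}$Rb cloud. Diffraction inside the cloud cancels to first order between red and blue detuning. Local-field and bosonic exchange corrections also cancel to first order, while recurrent dipole-dipole scattering leaves a term controlled by the cloud size rather than by its peak density.
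\end{abstract}
\maketitle

\section{Introduction}

Quantitative work with Bose-Einstein condensates (BECs) depends on knowing the temperature and the numbers of condensed and thermal atoms. These are usually obtained from absorption images after time of flight (TOF)~\cite{Ketterle}, which requires a calibrated cross section~\cite{Reinaudi} and a model of the expansion~\cite{Expansion}. In-situ images avoid the expansion and give access to the equation of state~\cite{Meppelink,Ho}, but they must resolve a small and very opaque object.

Unresolved measurements also carry spatial information. The saturation of resonant absorption has been used to measure cloud sizes below the resolution limit, given a profile and an independent atom number~\cite{Litvinov}. Forward scattering at a fixed detuning has recently been used to study bosonic correlations~\cite{Wang}.

Andersen \emph{et al.}~\cite{Andersen} showed that the spatially integrated spectrum of a partially condensed cloud can serve as a complete diagnostic. Their fits to dark-field (DF) spectra reproduce TOF values of the temperature $T$, the thermal number $N_{\rm th}$ and the condensed number $N_0$ to $6\%$, $7\%$ and $10\%$, respectively. Bright-field (BF) fits are less accurate. The model contains two constants, an effective aperture $R_{\rm NA}$ and a cross-section factor $\alpha$, both tuned to match TOF imaging. The method therefore inherits the systematic errors of TOF. Removing this calibration, going beyond the thin-lens approximation and assessing many-body optical effects were left open.

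Several of the necessary tools exist. The absorption of a Gaussian cloud is known in closed form~\cite{Chabe,Guerin}. Robicheaux and Sutherland~\cite{Robicheaux} compared thin-lens, paraxial and coupled-dipole calculations for such clouds, and found numerically a plateau in the forward scattering and a line asymmetry due to focusing. In M\"ossbauer optics, the Bessel-function response of a thick resonant layer~\cite{Kagan} has been used to relate line shapes to particle size distributions~\cite{Rykov}.

This paper removes both calibration constants. It gives an explicit inversion of the spectrum and a closed-form thermometer with an error bound, and it derives the leading propagation and many-body corrections to that thermometer. The work is analytical, and no new measurements or simulations are reported.

Section~\ref{sec:spec} introduces the extinction spectrum and shows that it determines the cloud parameters. Section~\ref{sec:thermo} derives the thermometer and its systematic errors. Section~\ref{sec:conc} summarizes the results and the remaining limitations.

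\section{Extinction spectroscopy of partially condensed atomic clouds}
\label{sec:spec}

\subsection{Detection scheme}

We consider the setup of Ref.~\cite{Andersen}. A weak, wide probe with wave number $k$ travels along $z$, at detuning $\delta=(\omega-\omega_0)/\Gamma$ from a closed transition of linewidth $\Gamma$. The light is collected through a pinhole of effective area $A$, which contains the image of the cloud. In DF, an obstacle covers a region $O$ around the probe focus in the Fourier plane. The signals $\mathcal T^{BF}$ and $\mathcal T^{DF}$ are normalized to the probe power through the pinhole.

Behind the cloud the field is $E_0[1-u(\mathbf r)]$, with $\mathbf r=(x,y)$. By the optical theorem, the extinction cross section is
\begin{equation}
\Sigma=2\Re F,\qquad F=\int u\,\diff^2r .
\end{equation}
The imaging system multiplies the Fourier transform $\hat u(\mathbf q)$ by a pupil function $P(\mathbf q)$. This function describes all apertures and aberrations, and we assume only the normalization $P(0)=1$. Parseval's theorem gives
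\begin{align}
A\mathcal T^{BF}&=A-2\Re F+\int|P\hat u|^2\frac{\diff^2q}{(2\pi)^2},\\
A\mathcal T^{DF}&=\int_{\mathbf q\notin O}|P\hat u|^2\frac{\diff^2q}{(2\pi)^2}.
\end{align}
Subtracting the two, we obtain
\begin{equation}
\Sigma=A\left(1-\mathcal T^{BF}+\mathcal T^{DF}\right)+W,
\label{eq:aperture}
\end{equation}
where $W=\int_O|P\hat u|^2\diff^2q/(2\pi)^2$ is the scattered light that hits the obstacle.

Thus the unknown pupil cancels everywhere outside the obstacle. No model of the cloud was used, so any fluorescence collected in both configurations cancels as well. For a small round obstacle of radius $q_d$, the remaining term is $W\simeq q_d^2|F|^2/4\pi$. For a wire, as used in Ref.~\cite{Andersen}, $W$ is linear in the width and has to be extrapolated to zero. We assume a small round obstacle and quantify its effect in Sec.~\ref{sec:compare}.

\subsection{Model of the extinction spectrum}

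The susceptibility of independent atoms at density $\rho$ is
\begin{equation}
\chi=\frac{\im\sigma\rho s}{k},\qquad s=\frac1{1-2\im\delta},
\end{equation}
where $\sigma=\sigma_0/\alpha$ is the resonant cross section and $\alpha$ is treated as unknown. We write $p=\Re s=|s|^2=(1+4\delta^2)^{-1}$. In the thin-lens model, $1-u=\exp(-s\,\od/2)$ with the optical density $\od(\mathbf r)=\sigma\int\rho\,\diff z$. Diffraction and the terms of order $\chi^2$, including the Lorentz-Lorenz correction, are restored in Secs.~\ref{sec:diff} and~\ref{sec:many}.

Let $S(b)$ be the area of the region in which $\od>b$. Then
\begin{equation}
F(s)=\int\!\left(1-\e^{-s\,\od/2}\right)\diff^2r=\frac s2\int_0^\infty\! S(b)\,\e^{-sb/2}\diff b .
\label{eq:F}
\end{equation}
The spectrum therefore depends on the cloud only through $S$. A change of $\alpha$ rescales the argument of $S$ but leaves the areas themselves unchanged.

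As in Ref.~\cite{Andersen}, we use the semi-ideal model~\cite{Naraschewski} in a harmonic trap with frequencies $\omega_i$. Consider an equipotential ellipse of area $S$ that lies outside the shadow of the condensate. On this ellipse,
\begin{equation}
\od=b_T\,g_2\!\left(\e^{\mu/k_BT-S/A_T}\right),
\label{eq:wing}
\end{equation}
where $g_2$ is the dilogarithm, $\mu$ is the chemical potential, and
\begin{equation}
A_T=\frac{2\pi k_BT}{m\omega_x\omega_y},\qquad
b_T=\frac{\sigma m(k_BT)^2}{2\pi\hbar^3\omega_z}.
\label{eq:scales}
\end{equation}
The thermal widths are $w_i=\sqrt{k_BT/m}/\omega_i$, so that $A_T=2\pi w_xw_y$.

\subsection{Inversion of the spectrum}

For any cloud with $S$ integrable and square integrable, the area function is recovered from the spectrum by
\begin{align}
\hat S(t)&=\frac2\pi\,\e^{t/2}\int_{-\infty}^\infty\Sigma(\delta)\cos(\delta t)\,\diff\delta,
\label{eq:inv1}\\
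S(b)&=\frac14\int_0^\infty\hat S(t)\,J_0(\sqrt{bt})\,\diff t,
\label{eq:inv2}
\end{align}
where $J_0$ is the Bessel function and the last integral converges in the mean square.

To derive this, we define $\hat S(t)=\int_0^\infty S(b)J_0(\sqrt{bt})\,\diff b$ and use the Laplace transform
\begin{equation}
\int_0^\infty \e^{(\im\delta-1/2)t}J_0(\sqrt{bt})\,\diff t=2s\,\e^{-sb/2},
\end{equation}
which also underlies the response found in Ref.~\cite{Kagan}. We insert it into Eq.~\eqref{eq:F} and exchange the absolutely convergent integrals, which gives
\begin{equation}
\Sigma(\delta)=\frac12\int_0^\infty\e^{-t/2}\hat S(t)\cos(\delta t)\,\diff t .
\end{equation}
Inverting the cosine transform yields Eq.~\eqref{eq:inv1}. In the variables $\sqrt b$ and $\sqrt t$, the function $\hat S$ is a Hankel transform of $S$, and its inverse is Eq.~\eqref{eq:inv2}.

If $\od$ is constant on the equipotential ellipses and decreases outward, the inverse function of $S(b)$ is the radial profile of $\od$. A detector without spatial resolution then measures the in-situ profile, with no assumption about the equation of state.

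The factor $\e^{t/2}$ limits the resolution. Suppose that Eq.~\eqref{eq:inv2} is truncated at $t=\tau$, which resolves features of size about $\pi/\sqrt\tau$ in $\sqrt{\od}$. Parseval's theorem for the two transforms shows that an error $\Sigma_{\rm err}$ in the spectrum changes the truncated result by $S_{\rm err}$, with
\begin{equation}
\int_0^\infty S_{\rm err}^2\,\diff b\le\frac{\e^\tau}{\pi}\int_{-\infty}^\infty\Sigma_{\rm err}^2\,\diff\delta .
\end{equation}

\subsection{Cloud parameters without calibration}
\label{sec:unique}

The extinction on any interval of detunings determines $T$, $\mu$ and $\alpha$ uniquely, and hence also $N_0$ and $N_{\rm th}$.

Indeed, $F(s)$ is analytic for $\Re s>0$. Therefore $\Sigma(\delta)=F(s(\delta))+F(s(-\delta))$ is analytic in the strip $|\Im\delta|<1/2$, and its values on an interval fix it everywhere. Equations~\eqref{eq:inv1} and~\eqref{eq:inv2} then fix $S$. For small $b$, inverting Eq.~\eqref{eq:wing} with $g_2(f)=f+f^2/4+\dots$ gives
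\begin{equation}
S(b)=A_T\left[\ln\frac{b_0}{b}+\frac{b}{4b_T}+O(b^2)\right],
\label{eq:Sexp}
\end{equation}
where $b_0=b_T\e^{\mu/k_BT}$. The three coefficients give $A_T$, $b_0$ and $b_T$. From these, $A_T$ yields $T$, the ratio $b_0/b_T$ yields $\mu$, and $b_T$ yields $\alpha$.

Thus $\alpha$ can be left free in a fit to $\Sigma$. The only external inputs are the trap frequencies, the area $A$ and atomic constants.

This argument establishes uniqueness, but the coefficients in Eq.~\eqref{eq:Sexp} are not the best way to extract the parameters from noisy data. For a nearly pure condensate, the moments $M_n=\int\od^{\,n}\diff^2r$ offer a direct route. Equation~\eqref{eq:inv1} at $t=0$ and the expansion of Eq.~\eqref{eq:F} for small $s$ give
\begin{equation}
\int\Sigma\,\diff\delta=\frac\pi2M_1,\qquad
\Sigma=\frac{M_1+M_2/4}{4\delta^2}+O(\delta^{-4}).
\label{eq:moments}
\end{equation}
The ratio $M_1^2/M_2$ is independent of $\alpha$. For the Thomas-Fermi profile $\od\propto(1-x^2/R_x^2-y^2/R_y^2)^{3/2}$, it equals
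\begin{equation}
\frac{M_1^2}{M_2}=\frac{16}{25}\pi R_xR_y=\frac{32\pi\mu}{25\,m\omega_x\omega_y}.
\label{eq:TF}
\end{equation}
This gives $\mu$ and $N_0$, and then $\alpha=\sigma_0N_0/M_1$, up to corrections that vanish with the thermal fraction. At fixed $\mu$ and $\alpha$, the semi-ideal thermal density increases with $T$ at every point. Hence $\Sigma(0)$ is strictly increasing in $T$ and determines it.

\section{Spectroscopic thermometry}
\label{sec:thermo}

This section shows that, for an optically thick thermal cloud, $T$ follows from three detunings without a fit. Numerical values refer to the example in Fig.~2 of Ref.~\cite{Andersen}: $^{87}$Rb at $130$~nK with $N_0=1.7\cdot10^5$ in an isotropic $2\pi\cdot100$~Hz trap. For this reference cloud, $w_i=5.61~\mu$m, $kw_i=45.2$, $\mu/k_BT=0.80$ and $b_T=29.2/\alpha$.

\subsection{Line shape near resonance}

For a Gaussian cloud with peak optical density $b_0\gg1/p$, Eq.~\eqref{eq:F} reduces to
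\begin{equation}
F(s)=A_T\left[\ln(sb_0/2)+\gamma\right],
\label{eq:log}
\end{equation}
up to exponentially small terms, where $\gamma$ is Euler's constant. For real $s$, this is the thick limit of the formula in Refs.~\cite{Chabe,Guerin}.

With an ideal aperture, $A(1-\mathcal T^{BF})=F(2p)$. Since $|s|^2=p$, the DF signal is then
\begin{equation}
A\mathcal T^{DF}=2\Re F(s)-F(2p)=A_T\left[\ln(b_0/4)+\gamma\right].
\end{equation}
This is independent of detuning, consistent with the plateau seen in Ref.~\cite{Robicheaux}. The ideal DF line center of a Gaussian cloud thus provides a single number, in which $T$ and $\alpha$ cannot be separated.

The extinction does separate them. We define
\begin{equation}
\Delta(\delta)=\Sigma(0)-\tfrac12\left[\Sigma(\delta)+\Sigma(-\delta)\right].
\end{equation}
Equation~\eqref{eq:log} gives $\Delta=A_T\ln(1+4\delta^2)$, that is,
\begin{equation}
k_BT=\frac{m\omega_x\omega_y}{2\pi}\,\frac{\Delta(\delta)}{\ln(1+4\delta^2)} .
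\label{eq:thermometer}
\end{equation}
The atom number and the cross section have dropped out. Physically, detuning the probe moves the edge of the shadow inward through the Boltzmann tail, and the area uncovered per $\e$-fold of density is $A_T$.

\subsection{Validity for partially condensed clouds}
\label{sec:bound}

We now show that Eq.~\eqref{eq:thermometer} survives the presence of a condensate and of quantum degeneracy in the wings. Assume that, for $0<b<b_c$,
\begin{equation}
-bS'(b)=A_T\left[1-cb+r(b)\right],\quad |r(b)|\le (b/b_*)^2,
\label{eq:hyp}
\end{equation}
with constants $c$ and $b_*$. The region where $\od\ge b_c$ has area $S_c$ and is otherwise arbitrary. Then, in the thin-lens model,
\begin{multline}
\left|\frac{\Delta(\delta)}{A_T}-\ln(1+4\delta^2)\right|\le\frac{8(1+p^{-2})}{b_*^2}\\
+2\left(\e^{-pb_c/2}+\e^{-b_c/2}\right)\left[\frac{S_c}{A_T}+\frac2p\left(\frac1{b_c}+|c|\right)\right].
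\label{eq:bound}
\end{multline}

To prove this, we write $\Delta=2\int K(\od)\,\diff^2r$ with
\begin{equation}
K(b)=\Re\e^{-sb/2}-\e^{-b/2},\quad |K|\le\e^{-pb/2}+\e^{-b/2}.
\end{equation}
Frullani's integral and the identity $\Re(1/s)=1$ give
\begin{equation}
\int_0^\infty\! K\,\frac{\diff b}b=\tfrac12\ln(1+4\delta^2),\qquad\int_0^\infty\! K\,\diff b=0 .
\label{eq:K}
\end{equation}
We split the plane at $\od=b_c$, insert Eq.~\eqref{eq:hyp}, and extend the integral of $K(1/b-c)$ to infinity. This yields
\begin{multline}
\Delta-A_T\ln(1+4\delta^2)=2A_T\int_0^{b_c}\!K\,r\,\frac{\diff b}b\\
-2A_T\int_{b_c}^\infty\!K\Big(\frac1b-c\Big)\diff b+2\int_{\od\ge b_c}\!\!K(\od)\,\diff^2r .
\end{multline}
With the bound on $|K|$, the first integral gives the first term of Eq.~\eqref{eq:bound}, and the other two give the second.

The second identity in Eq.~\eqref{eq:K} has a useful consequence. The coefficient $c$ is set by the second virial coefficient of the gas, and it enters only the exponentially small term. The leading effects of both Bose statistics and interactions on the wings are therefore absent from $\Delta$.

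For the profile in Eq.~\eqref{eq:wing}, condition~\eqref{eq:hyp} holds with
\begin{equation}
c=\frac1{4b_T},\qquad b_c=b_T,\qquad b_*=4b_T,
\label{eq:const}
\end{equation}
provided that $\od\ge b_T$ in the shadow of the condensate. This is a weak requirement, since $\od=1.64\,b_T$ already at its rim.

To verify Eq.~\eqref{eq:const}, let $f$ be the argument of $g_2$ and set $\xi=-\ln(1-f)$. Then
\begin{equation}
y\equiv\frac b{b_T}=\int_0^\xi\frac{t\,\diff t}{\e^t-1},\qquad h\equiv-\frac{bS'}{A_T}=\frac y\xi,
\end{equation}
and $r=h-1+y/4$. From $(\e^t-1)/t\ge(1+t/4)^2$ we obtain $y\le\xi/(1+\xi/4)$, which is the statement $r\le0$.

For the lower bound, the inequality $t/(\e^t-1)\ge1-t/2+t^2/12-t^4/720$ gives $h\ge h_0\equiv1-\xi/4+\xi^2/40$ for $\xi^2\le10$. In particular $y>1$ at $\xi=3/2$, so $y\le1$ implies $\xi<3/2$. The quantity $r+y^2/16=h-1+\xi h/4+\xi^2h^2/16$ increases with $h$. Hence
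\begin{equation}
r+\frac{y^2}{16}\ge\frac{\xi^2}{160}\left(\xi+10h_0^2-6\right).
\end{equation}
The bracket has derivative $1-(5-\xi)h_0<0$ on $[0,3/2]$, and its value at $\xi=3/2$ is $0.14$. Thus $-y^2/16\le r\le0$, as claimed. Finally, $y=1$ implies $\xi\ge4/3$, so that $S_c/A_T\le\mu/k_BT+0.31$.

For the reference cloud at $\delta=1/2$ and $\alpha=1$, the two terms in Eq.~\eqref{eq:bound} are $2.9\cdot10^{-3}$ and $1.7\cdot10^{-3}$. Dividing by $\ln2$, the temperature error is below $0.7\%$. If the true cross section corresponds to the value $\alpha=1.27$ fitted in Ref.~\cite{Andersen}, the bound is $2\%$. The value of $\alpha$ is not needed to evaluate $T$ in either case.

\subsection{Propagation beyond the thin lens}
\label{sec:diff}

Diffraction and lensing inside the cloud are described by the paraxial equation~\cite{Robicheaux}
\begin{equation}
\partial_z\psi=\frac{\im}{2k}\nabla^2\psi-sQ\psi,\qquad Q=\frac{\sigma\rho}2,
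\label{eq:parax}
\end{equation}
where $\nabla$ is the transverse gradient and $\psi\to1$ for $z\to-\infty$. We take $\rho$ to be smooth and rapidly decaying. Integrating Eq.~\eqref{eq:parax} over space gives $F=s\int Q\psi\,\diff^3x$.

We introduce the thin-lens fields for the two directions of propagation,
\begin{equation}
\psi_+=\e^{-s\int_{-\infty}^zQ\,\diff z'},\qquad\psi_-=\e^{-s\int_z^\infty Q\,\diff z'} .
\end{equation}
The thin-lens amplitude of Eq.~\eqref{eq:F} is $F_0=s\int Q\psi_+\diff^3x$. The full amplitude is
\begin{align}
F&=F_0+\frac{\im F_1}{2k}+\mathcal R,\quad F_1=\int\nabla\psi_+\!\cdot\!\nabla\psi_-\,\diff^3x,
\label{eq:exp}\\
|\mathcal R|&\le\frac1{4k^2}\iint_{z_1<z_2}\!\!\|\nabla^2\psi_+(z_1)\|\,\|\nabla^2\psi_-(z_2)\|\,\diff z_1\diff z_2,
\label{eq:R}
\end{align}
where $\|\cdot\|$ is the transverse $L^2$ norm. The term $F_1$ is the analogue of Wallace's correction to the eikonal approximation~\cite{Wallace}.

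For the proof, note that $\varphi=\psi-\psi_+$ obeys Eq.~\eqref{eq:parax} with the added source $(\im/2k)\nabla^2\psi_+$. Since $\Re s>0$, the homogeneous equation does not increase the norm, and therefore
\begin{equation}
\|\varphi(z)\|\le\frac1{2k}\int_{-\infty}^z\|\nabla^2\psi_+(z_1)\|\,\diff z_1 .
\label{eq:phi}
\end{equation}
Using $\partial_z\psi_-=sQ\psi_-$, we also have
\begin{equation}
\partial_z\left[(\psi_--1)\varphi\right]=sQ\varphi+\frac{\im}{2k}(\psi_--1)\nabla^2\psi .
\end{equation}
The left side integrates to zero, because $\varphi$ vanishes before the cloud and $\psi_--1$ vanishes after it. Integration by parts then gives $F-F_0=-(\im/2k)\int\psi\,\nabla^2\psi_-\,\diff^3x$. The part $\psi_+$ of $\psi$ produces $F_1$. The part $\varphi$ is bounded by the Cauchy-Schwarz inequality and Eq.~\eqref{eq:phi}, which gives Eq.~\eqref{eq:R}.

Reversing the detuning conjugates $s$, and hence $F_0$ and $F_1$. The first-order term $-\Im F_1/k$ in $\Sigma$ is therefore odd in $\delta$. For any density profile, the even part of the extinction equals its thin-lens value to within twice the bound in Eq.~\eqref{eq:R}. Both the thermometer and the inversion formula use only this even part.

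The size of the cancelled term can be evaluated for the Gaussian cloud of Eq.~\eqref{eq:log}. Let $v=s\,\od/2$ and $U=\ln(b_0/\od)$, and let $G(z)$ be the fraction of the column that lies before $z$. Then
\begin{equation}
\nabla\psi_+\!\cdot\!\nabla\psi_-=G(1-G)\,v^2\e^{-v}\,|\nabla U|^2 .
\end{equation}
Here $\int G(1-G)\,\diff z=w_z/\sqrt\pi$, and $|\nabla U|^2$ averages to $U(w_x^{-2}+w_y^{-2})$ over an elliptical shell of area $A_T\diff U$. Integrating over $U$ gives
\begin{align}
\frac{\im F_1}{2k}&=\im\epsilon A_T\left[\ln(sb_0/2)+\gamma-1\right],\\
\epsilon&=\frac{w_z\,(w_x^{-2}+w_y^{-2})}{2\sqrt\pi\,k}.
\end{align}
The extinction thus acquires the asymmetry $-2\epsilon A_T\arctan2\delta$, which favors red detuning as found in Ref.~\cite{Robicheaux}. For the reference cloud, $\epsilon=0.0125$. A one-sided measurement at $\delta=1/2$ would be biased by $2.8\%$, whereas diffraction enters $\Delta$ only at second order in $\epsilon$.

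\subsection{Many-body effects}
\label{sec:many}

The peak densities in Ref.~\cite{Andersen} exceed 100 atoms per cubic wavelength, so dipole-dipole interactions cannot be dismissed in advance.

The integrated extinction is unaffected by them to all orders. This is the oscillator-strength sum rule, which takes a simple form for $N$ coupled dipoles at fixed, distinct positions. In this model,
\begin{equation}
F=\frac{\im\sigma}{4}\,\mathbf d^\dagger(\delta-H)^{-1}\mathbf d ,
\end{equation}
where the drive vector $\mathbf d$ has entries $\e^{\im kz_j}$ on the probed transition, and $H$ contains all photon exchange. Every mode decays, so the spectrum of $H$ lies in the lower half plane. The principal value of $\int(\delta-H)^{-1}\diff\delta$ is then $-\im\pi$. Since $\mathbf d^\dagger\mathbf d=N$,
\begin{equation}
\int\Sigma\,\diff\delta=\frac\pi2\sigma N .
\label{eq:sum}
\end{equation}
This holds for each configuration, and hence for any distribution of positions, including bosonic correlations. The measurement of $M_1$ in Eq.~\eqref{eq:moments} is thus immune to lensing and to dipole-dipole interactions.

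For the line shape, we work to first order in the density-dependent correction. The refractive index of a gas has the expansion~\cite{Morice,Kwong}
\begin{equation}
2(n-1)=\chi+\kappa(\delta)\chi^2+\dots,
\end{equation}
where $\kappa$ is dimensionless and independent of density in the nondegenerate wings. The Lorentz-Lorenz formula corresponds to $\kappa=1/12$. Pair correlations, including bosonic exchange, add a term with one scattering event on each of two atoms, which is also independent of $\delta$. The detuning dependence of $\kappa$ comes from recurrent scattering within a pair.

For a Gaussian column, $\sigma^2\!\int\rho^2\diff z=\od^2/(2\sqrt\pi w_z)$. The exponent $v$ of the transmitted field therefore changes by $\im\kappa v^2/(\sqrt\pi kw_z)$. The resulting change in $F$ is
\begin{equation}
F_\kappa=\frac{\im\kappa A_T}{\sqrt\pi kw_z}\int_0^\infty\! v\,\e^{-v}\diff v=\frac{\im\kappa(\delta)A_T}{\sqrt\pi kw_z},
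\label{eq:kappa}
\end{equation}
where the path of integration has been rotated to the real axis.

The density has cancelled. The factor $\e^{-v}$ selects the rim of the shadow, where $|\chi|\sim1/kw_z$, however dense the core may be. Moreover, any constant part of $\kappa$ drops out of $\Delta$, which removes the Lorentz-Lorenz and exchange terms. The recurrent part changes the inferred temperature by the relative amount
\begin{equation}
\frac{2D}{\sqrt\pi\,kw_z\ln(1+4\delta^2)},
\label{eq:rec}
\end{equation}
where $D=\Im\{[\kappa(\delta)+\kappa(-\delta)]/2-\kappa(0)\}$.

For the reference cloud at $\delta=1/2$, Eq.~\eqref{eq:rec} equals $D\times3.6\%$. We have not evaluated the two-atom quantity $D$, which depends on the level structure. It can, however, be eliminated experimentally. The bias is proportional to the trap frequency along the probe. Probing an anisotropic trap along two axes, with the quantization axis following the probe, allows a linear extrapolation to zero bias. Unlike Eqs.~\eqref{eq:bound}, \eqref{eq:R} and~\eqref{eq:sum}, this result is perturbative, and we do not bound the higher orders.

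\subsection{Comparison with calibrated fits}
\label{sec:compare}

Table~\ref{tab:errors} collects the systematic errors of Eq.~\eqref{eq:thermometer}. The obstacle term in Eq.~\eqref{eq:aperture} changes $\Delta$ by a fraction of about $q_d^2F/4\pi$, where $F\approx800~\mu$m$^2$ on resonance for the reference cloud. The entries are theoretical errors within the stated models. They should not be confused with a measured agreement such as the $6\%$ of Ref.~\cite{Andersen}.

\begin{table}[t]
\caption{Relative temperature errors for the reference cloud at $\delta=1/2$ and $\alpha=1$.}
\label{tab:errors}
\begin{ruledtabular}
\begin{tabular}{ll}
Source & Error\\ \hline
Aperture and aberrations & cancel\\
Round obstacle, 1 mrad half-angle & $\approx0.4\%$\\
Core and degeneracy of the wings & $<0.7\%$\\
Diffraction in the cloud & cancels at first order\\
Local field and exchange & cancel at first order\\
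Recurrent scattering & $D\times3.6\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Independence from TOF has a statistical cost. Suppose that each configuration detects a fluence $\Phi$ on resonance and $\Phi/2$ at each of $\pm\delta$. Near resonance $\mathcal T^{BF}+\mathcal T^{DF}\approx1$, so shot noise gives $\Delta$ a variance of about $2A/\Phi$. For $A=12A_T$ and $\delta=1/2$, the relative uncertainty in $T$ is $7/\sqrt{\Phi A_T}$. Reaching $1\%$ requires $\Phi A_T\approx5\cdot10^5$, which must be accumulated over many realizations. A natural use of the method is therefore to supply the reference values that TOF provided in Ref.~\cite{Andersen}, after which single-shot DF fits can be used.

Two further limits apply. First, the logarithmic law requires $b_T\gg1$, and $b_T\propto T^2$. In the reference trap at $47$~nK, $b_T\approx4$, and the procedure of Sec.~\ref{sec:unique} must be used instead. Second, the rim of the reference cloud lies about $3.5\,k_BT$ above the trap minimum, so any anharmonicity at that energy must be included in $A_T$.

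\section{Conclusion and outlook}
\label{sec:conc}

We have shown that optical spectroscopy of a partially condensed gas does not need calibration against absorption imaging. The aperture cancels in the extinction formed from BF and DF signals. Within the thin-lens model, the extinction can be inverted exactly, and it determines $T$, $N_0$, $N_{\rm th}$ and the effective cross section.

For optically thick thermal clouds, the temperature follows from the closed formula in Eq.~\eqref{eq:thermometer}, with an explicit error bound that holds for any opaque core. The formula has no first-order correction from diffraction, local fields or bosonic exchange. The leading dipole-dipole correction scales as $1/kw_z$ rather than with the peak density. This offers an explanation of why an independent-atom model describes the line center of such dense clouds.

The next steps are to compute $D$ for the $^{87}$Rb cycling transition and to test the method experimentally. Such a test needs only a small round obstacle and a measurement of both signals. The predicted shape $\ln(1+4\delta^2)$ and the asymmetry proportional to $\arctan2\delta$ can both be compared directly with the data.

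\begin{thebibliography}{99}
\bibitem{Ketterle} W. Ketterle, D. S. Durfee, and D. M. Stamper-Kurn, arXiv:cond-mat/9904034.
\bibitem{Reinaudi} G. Reinaudi, T. Lahaye, Z. Wang, and D. Gu\'ery-Odelin, Opt. Lett. \textbf{32}, 3143 (2007).
\bibitem{Expansion} R. M. F. Andersen \emph{et al.}, arXiv:2601.10415.
\bibitem{Meppelink} R. Meppelink \emph{et al.}, Phys. Rev. A \textbf{81}, 053632 (2010).
\bibitem{Ho} T.-L. Ho and Q. Zhou, Nat. Phys. \textbf{6}, 131 (2010).
\bibitem{Litvinov} A. Litvinov \emph{et al.}, arXiv:2105.10296.
\bibitem{Wang} Y. Wang, Y. Fan, and B. Song, arXiv:2611.37833.
\bibitem{Andersen} R. M. F. Andersen, L. N. Stokholm, I. Zebergs, N. R. Neubert, A. S. Chatterley, N. Kj{\ae}rgaard, and J. J. Arlt, arXiv:2606.24568.
\bibitem{Chabe} J. Chab\'e \emph{et al.}, arXiv:1211.1587.
\bibitem{Guerin} W. Guerin, M. T. Rouabah, and R. Kaiser, arXiv:1605.02439.
\bibitem{Robicheaux} F. Robicheaux and R. T. Sutherland, Phys. Rev. A \textbf{101}, 013805 (2020).
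\bibitem{Kagan} Yu. Kagan, A. M. Afanas'ev, and V. G. Kohn, J. Phys. C \textbf{12}, 615 (1979).
\bibitem{Rykov} A. I. Rykov, arXiv:1004.3847.
\bibitem{Naraschewski} M. Naraschewski and D. M. Stamper-Kurn, Phys. Rev. A \textbf{58}, 2423 (1998).
\bibitem{Wallace} S. J. Wallace, Ann. Phys. (N.Y.) \textbf{78}, 190 (1973).
\bibitem{Morice} O. Morice, Y. Castin, and J. Dalibard, Phys. Rev. A \textbf{51}, 3896 (1995).
\bibitem{Kwong} C. C. Kwong, D. Wilkowski, D. Delande, and R. Pierrat, arXiv:1811.10516.
\end{thebibliography}

\end{document}
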